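\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\K{\mathcal K}
\newcommand\V{\mathcal V}
\newcommand\HH{\mathcal H}
\newcommand\Om{\Omega}
\newcommand\tr{\operatorname{tr}}
\newcommand\car{Carath\'eodory}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\claim[1]{\medskip\noindent{\sc Claim #1.}}
\newcommand\eoc{\hspace*{\fill}$\lhd$\par\medskip}

\title{Carath\'eodory sets in bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

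\begin{document}
\maketitle

{\sc Abstract:}
We determine the \car\ hypersurfaces of every bounded symmetric domain, assuming only that
the polynomial hull of the hypersurface has no interior. Those that are not retracts all come
from tube domains of rank three. The tridisk contributes one, the product of a disk and a Lie
ball contributes three, and each irreducible tube domain of rank three contributes four.
Relatively polynomially convex \car\ curves are always retracts. Examples show that neither the
hypothesis on the hull nor the restriction on the dimension can be dropped.

\section{Introduction}

Write $\D$ for the unit disk, $\T$ for the unit circle and $\rho$ for the pseudo-hyperbolic
distance. An analytic subvariety $\V$ of a domain $\Om$ has its own \car\ pseudo-distance
\[
c_\V(p,q)=\sup\{\rho(\phi(p),\phi(q)):\phi\in{\rm Hol}(\V,\D)\},
\]
which is at least as large as $c_\Om(p,q)$.

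\begin{defin}
A nonempty subvariety $\V$ is a {\em \car\ set} if $c_\V=c_\Om$ on $\V\times\V$. It is
{\em totally geodesic} if for all $p,q\in\V$ there is a holomorphic $\gamma:\D\to\V$ with
$\gamma(0)=p$ and $\gamma(c_\Om(p,q))=q$. It is a {\em retract} if some holomorphic map
$\Om\to\V$ is the identity on $\V$.
\end{defin}

Throughout, $\Om$ is a bounded symmetric domain, realized as the unit ball of a norm. Then
retracts are totally geodesic, and the Schwarz lemma shows that totally geodesic sets are
\car\ sets. Kosi\'nski and McCarthy \cite{km} proved that an algebraic \car\ set in $\D^3$ is
a retract or an automorphic image of
\[
\K=\{(x,y,z)\in\D^3:x+y+z=xy+yz+zx\}.
\]
We remove the algebraicity from this theorem, and replace the tridisk by an arbitrary bounded
symmetric domain.

New exceptional sets appear. Let $J$ be a Euclidean Jordan algebra of rank three. So $J$ is
$\R^3$, or the sum of $\R$ and a spin factor of dimension at least three, or the algebra of
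Hermitian $3\times3$ matrices over the reals, complexes, quaternions or octonions. Let $\Om_J$
be the unit ball of $J\otimes\C$. These are the tube type domains of rank three: the tridisk;
the product of a disk and a Lie ball; the strictly contractive symmetric $3\times3$, arbitrary
$3\times3$, and skew-symmetric $6\times6$ matrices; and the exceptional domain in $\C^{27}$.
Let $\tr z$, $N(z)$ and $z^\#=N(z)z^{-1}$ be the trace, determinant and adjugate. For a nonzero
$a\in J$ with nonnegative eigenvalues, put
\[
\K_a=\{z\in\Om_J:\tr(az)=\tr(az^\#)\}.
\]
When $J=\R^3$ and $a=(1,1,1)$, this is $\K$.

Let $\widehat\V$ denote the polynomial hull of $\overline\V$. One calls $\V$ {\em relatively
polynomially convex} if $\widehat\V\cap\Om=\V$; algebraic sets have this property. If $\V\ne\Om$,
it implies that $\widehat\V$ has empty interior.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$ be a bounded symmetric domain, and let $\V$ be an analytic subvariety of
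dimension $n-1$ such that $\widehat\V$ has empty interior. The following are equivalent.

(i) $\V$ is a \car\ set.

(ii) $\V$ is totally geodesic.

(iii) Either $\V$ is a retract, or the pair $(\Om,\V)$ is biholomorphic to
$(\Om_J\times\Om',\K_a\times\Om')$ for some $J$ and $a$, where $\Om'$ is a bounded symmetric
domain or a point.
\end{theorem}

We do not assume that $\V$ is smooth, irreducible or of pure dimension. The proof is in
Section~\ref{sechyp}. In Section~\ref{secK} we find normal forms for the sets $\K_a$, and
count them.

\begin{theorem}\label{count}
Up to automorphisms of $\Om_J$, the number of sets $\K_a$ that are not retracts is one for the
tridisk, three for the product of a disk and a Lie ball, and four for each of the four
irreducible domains.
\end{theorem}

For instance, in the Siegel half-space of symmetric $3\times3$ matrices $w$, three of the four
are $\{\det w=-1\}$, $\{w_{11}=w_{22}+w_{33}\}$ and $\{w_{12}=0\}$. By contrast, in an
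irreducible domain that is not a tube domain of rank three, every \car\ hypersurface satisfying
our hypothesis is a retract. In Section~\ref{seccurve} we treat curves.

\begin{theorem}\label{curve}
A relatively polynomially convex \car\ set of dimension one in a bounded symmetric domain is a
retract, and is biholomorphic to $\D$.
\end{theorem}

A \car\ set of dimension zero is clearly a point. So we get the following, which contains
\cite[Thm.~1.2]{km}.

\begin{cor}
Let $\V$ be a relatively polynomially convex \car\ set in a bounded symmetric domain $\Om$ of
dimension three. Then $\V$ is a retract, or $(\Om,\V)$ is biholomorphic to $(\D^3,\K)$.
\end{cor}

One might hope to drop the hypothesis on the hull, or hope that in domains of rank at most three
the retracts and the sets $\K_a$ account for the \car\ sets of every dimension. In
Section~\ref{secex} we show that both statements are false. Say that $\V$ has the {\em extension
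property} if every function in ${\rm Hol}(\V,\D)$ is the restriction of one in ${\rm Hol}(\Om,\D)$.
Retracts have this property, and it implies that $\V$ is a \car\ set.

\begin{theorem}\label{examples}
(i) The bidisk contains a singular analytic curve with the extension property.

(ii) The rank two domain of strictly contractive $5\times2$ matrices contains a totally geodesic
algebraic surface that does not have the extension property, and so is not a retract.
\end{theorem}

Part (ii) is also an example of the kind requested in \cite[Problem 6.3]{km}. We do not obtain a
classification in the dimensions strictly between $1$ and $n-1$.

\section{History}

The question of which subvarieties of a polydisk have the extension property goes back to Rudin
\cite{rud}. Agler and McCarthy \cite{am} showed that in the bidisk the relatively polynomially
convex ones are retracts. Kosi\'nski and McCarthy proved the same for the ball \cite{km19} and
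obtained partial results for the tridisk \cite{km20}. Maciaszek proved it for algebraic curves in
polydisks \cite{mac19}, and for algebraic subsets of the domain of symmetric $2\times2$ matrices
\cite{mac20}. Retracts of Lie balls are studied in \cite{gz,typeIV}.

Kosi\'nski and Zwonek \cite{kz} noticed that only two-point information is needed for such
results, and introduced \car\ sets. They also found the first ones in the tridisk that are not
retracts. We shall use their theorem.

\begin{theorem}\label{kzthm}{\rm\cite[Thm.~14]{kz}}
For every nonzero $\alpha\in\C^3$, the set
\[
M_\alpha=\{z\in\D^3:\alpha_1z_1+\alpha_2z_2+\alpha_3z_3=
\bar\alpha_1z_2z_3+\bar\alpha_2z_1z_3+\bar\alpha_3z_1z_2\}
\]
is totally geodesic in $\D^3$.
\end{theorem}

Maciaszek \cite{mac23} showed that those $M_\alpha$ that are not retracts are all equivalent to
$\K$. Theorem~\ref{count} extends this.

Two recent papers of Kosi\'nski and McCarthy continue \cite{km}. In \cite{km26a} they describe
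the algebraic \car\ sets in polydisks in terms of disks and of generalizations of $\K$ that they
call Roman surfaces, and they ask whether algebraicity is needed. Roman surfaces give further
\car\ sets in codimension two and higher. In \cite{km26b} they prove that $\K$ has the extension
property, using coordinates in which it becomes $\{w_1w_2w_3=-1\}$. Both papers concern polydisks
only, and we do not use their results.

From \cite{am,kz,km} we take the idea of exploiting balanced disks, and from Thomas \cite{th} the
idea that an extremal function forces $\V$ to reach certain parts of the boundary. The proof in
\cite{km} then uses algebraicity to control boundary values. We use the second fundamental form
of $\V$ instead.

\section{Definitions and auxiliary results}

We view $\Om$ as the open unit ball, for the spectral norm $\|\cdot\|$, of a Jordan triple system
$Z=\C^n$ of rank $r$. Let $G$ be the identity component of its automorphism group. The stabilizer
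$G_0$ of the origin is a connected group of linear maps. We use the $G_0$-invariant inner product
in which minimal tripotents have length one. Elements of $G$ extend holomorphically across
$\partial\Om$, so they are uniform limits of polynomial maps on $\overline\Om$ and preserve
polynomial hulls. We may therefore move any point of $\V$ to $0$.

Fix orthogonal minimal tripotents $e_1,\dots,e_r$. A {\em frame} is a tuple
$(f_1,\dots,f_r)=(ke_1,\dots,ke_r)$ with $k\in G_0$. Frames are orthonormal. The first four of the
following facts are standard; see \cite{loos,fk}.

\begin{itemize}
\item[(S1)] Every $z$ equals $\sum\lambda_jf_j$ for some frame and some $\lambda_j\ge0$, its
singular values. We have $\|z\|=\max\lambda_j$, and $c_\Om(0,z)=\|z\|$ for $z\in\Om$. If the
$\lambda_j$ are positive and distinct, then each point near $z$ is in the span of a nearby frame.
The span of a frame meets $\Om$ in a polydisk, whose coordinatewise M\"obius maps extend to
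elements of $G$.

\item[(S2)] The Shilov boundary is the $G$-invariant manifold
$\Sigma=G_0(e_1+\dots+e_r)$. Each of its tangent spaces spans $Z$ over $\C$. The largest complex
subspace of $T_u\Sigma$ is the Peirce space $Z_1(u)$. It is zero if $\Om$ is of tube type, and
contains a minimal tripotent otherwise. It does not change when the summands of $u=\sum f_j$ are
multiplied by unimodular numbers.

\item[(S3)] Suppose that the largest singular value of $y\neq0$ occurs $m$ times, and let $e$ be
the sum of the corresponding $f_j$. Put $\phi=\ip{\cdot}{e}/m$. Then $\phi$ has norm one and
$\phi(y)=\|y\|$; if $m=1$, no other functional has these properties. The points of
$\overline\Om$ where $|\phi|=1$ lie in $\T e+Z_0(e)$. Here the Peirce space $Z_0(e)$ is orthogonal
to $e$, and is zero if $e\in\Sigma$. For $w\in Z_0(e)$, the nonzero singular values of $\zeta e+w$
are those of $w$ together with $m$ copies of $|\zeta|$.

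\item[(S4)] A minimal tripotent $f$ lies in one irreducible factor of $Z$. The image of $G_0f$ in
the projective space of that factor is a connected complex submanifold, not contained in any
hyperplane. If $e_i$ and $e_j$ lie in the same factor, some element of $G_0$ interchanges them and
fixes the other $e_l$.

\item[(S5)] A closed connected complex submanifold of $\Om$ whose second fundamental form for the
Bergman metric vanishes is a retract \cite{mok}.
\end{itemize}

A {\em balanced disk} is a set $g(\D u)$ with $g\in G$ and $u\in\Sigma$. By (S1), those through
the origin are the disks $\D u$.

Let $p$ be a smooth point of a hypersurface. After moving $p$ to $0$, we can write the
hypersurface locally as
\begin{equation}\label{local}
\ip z\xi=Q(z)+O(|z|^3),
\end{equation}
with $Q$ a quadratic form. We call $\xi$ the {\em normal} at $p$; it is defined up to scalars and
the action of $G_0$. The tangent space is $T=\xi^\perp$, and $Q|_T$ represents the second
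fundamental form, since the Christoffel symbols of the Bergman metric vanish at $0$.

\begin{defin}
A vector $\xi$ is {\em full} if its component in every irreducible factor is nonzero. It is
{\em dominated} by a disk factor if, when we write $\Om=\D\times\Om'$ and $\xi=(\xi_1,\xi')$, we
have $|\xi_1|\ge\sup_{z'\in\Om'}|\ip{z'}{\xi'}|$. (The supremum is the sum of the singular values
of $\xi'$.) Given a frame, put $\alpha_j=\ip{f_j}\xi$. The frame is {\em admissible} for $\xi$ if
every $\alpha_j$ is nonzero and
\[
|\alpha_1|=|\alpha_2|\quad\text{when }r=2,\qquad
2\max_j|\alpha_j|<\sum_j|\alpha_j|\quad\text{when }r\ge3.
\]
\end{defin}

In an admissible frame the $|\alpha_j|$ are the sides of a closed polygon. So after rotating the
$f_j$ we may assume that $\sum f_j\in\xi^\perp$.

\begin{lemma}\label{frames}
Let $r\ge2$, and let $\xi$ be full and not dominated.

(i) There is an admissible frame. If $\Om$ is not of tube type, it can be chosen so that $\xi$ is
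not orthogonal to $Z_1(\sum f_j)$.

(ii) If $r\ge3$, the spans of the admissible frames cover a nonempty open subset of $\xi^\perp$.

(iii) If $r\ge3$, a hypersurface with normal $\xi$ at some smooth point is not a retract.
\end{lemma}

\begin{proof}
(i) Let $Y$ be the set of $k\in G_0$ such that $\ip{ke_j}\xi\ne0$ for all $j$. If $\Om$ is not of
tube type, we also require $\ip{kf}\xi\ne0$, for a fixed minimal tripotent $f\in Z_1(\sum e_j)$. By
(S4) the complement of $Y$ has real codimension at least two, so $Y$ is dense and connected. Let
$Y_j$ be the relatively closed subset of $Y$ where $2|\alpha_j|\ge\sum_i|\alpha_i|$. If $Y$ yields
no admissible frame, the $Y_j$ are disjoint and cover $Y$. So one of them, say $Y_1$, equals $Y$,
and $|\alpha_1|\ge\sum_{j\ge2}|\alpha_j|$ for every frame.

Consider the factor containing $e_1$. If it is a disk, it dominates $\xi$. If it is a ball of
higher dimension, we can make $\alpha_1=0$ without changing the other $\alpha_j$. If it has rank
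at least two, then by (S4) a second $Y_j$ equals $Y$. Each case is a contradiction.

(ii) Admissibility is now an open condition. The hyperplane $\sum\alpha_jz_j=0$ in $\C^r$ contains
points whose coordinates have distinct positive moduli, so (S1) applies.

(iii) Take the point to be $0$. The derivative of a retraction would be a projection $P$ of norm
one onto $\xi^\perp$; let $\eta$ span its kernel. For each admissible frame and each $j$, there is
a vector $v=\sum v_if_i\in\xi^\perp$ with $v_j=1$ and $|v_i|<1$ for $i\ne j$. The uniqueness in (S3)
gives $\ip{P\,\cdot}{f_j}=\ip{\cdot}{f_j}$, so $\eta\perp f_j$. This holds for an open set of
frames, hence by real analyticity for all frames, and so $\eta=0$, which is absurd.
\end{proof}

The next lemma, a variant of the argument of Thomas, is the only place where the \car\ property
is used.

\begin{lemma}\label{hull}
Let $\V$ be a \car\ set containing $0$ and $y\ne0$. Let $\phi$ be as in (S3), and put
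$X=\{x\in\overline\V:|\phi(x)|=1\}$. Then $y\in\widehat X$. Consequently, if a balanced disk
contains two points of $\V$, its boundary circle lies in $\overline\V$.
\end{lemma}

\begin{proof}
Otherwise there is a polynomial $h$ with $|h|<1$ on $X$ and $h(y)=1/\|y\|$. Put
$\phi_t=(1-t+th)\phi$. We have $|h|<1$ on a neighborhood of $X$, and on the rest of $\overline\V$
the function $|\phi|$ is bounded away from $1$. So for small $t>0$, $\phi_t$ maps $\V$ into $\D$.
But $\phi_t(0)=0$ and $\phi_t(y)>\|y\|=c_\Om(0,y)$, a contradiction.

If $y\in\D u$ with $u\in\Sigma$, then $X\subseteq\T u$. Proper closed subsets of a circle are
polynomially convex, so $X=\T u$.
\end{proof}

The last lemma of this section explains why nothing new happens above rank three.

\begin{lemma}\label{polygon}
Let $r\ge4$, and let $a_1,\dots,a_r$ be positive with $2\max a_j<\sum a_j$. If a quadratic form $Q$
on $\{x\in\C^r:\sum x_j=0\}$ vanishes whenever $|x_j|=a_j$ for all $j$, then $Q=0$.
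\end{lemma}

\begin{proof}
Using $\sum x_j=0$ to remove the squares, write $Q=\sum_{i<j}c_{ij}x_ix_j$, and put
$c_{ji}=c_{ij}$. Fix $i\ne j$, and let $k,l$ run over the other indices. There is a strictly convex
polygon with sides $a_1,\dots,a_r$ in which sides $i$ and $j$ are adjacent. Hence $s=-\sum_kx_k$
satisfies $|a_i-a_j|<|s|<a_i+a_j$ on a nonempty open subset of the torus $\{|x_k|=a_k\}$. Each
point of that subset can be completed to a closed polygon in two ways, with the pairs $(x_i,x_j)$
mirror images in the line $\R s$. At the midpoint of the two completions we have
$x_i-x_j=(a_i^2-a_j^2)/\bar s$. As $Q$ vanishes at both, $\partial_iQ=\partial_jQ$ at the midpoint.
This says
\[
c_{ij}(a_i^2-a_j^2)+\Big(\sum_l\bar x_l\Big)\sum_k(c_{ik}-c_{jk})x_k=0.
\]
The identity persists on the whole torus. Since $r\ge4$, we can look at the coefficient of
$x_k\bar x_l$ with $k\ne l$, and get $c_{ik}=c_{jk}$. So all the $c_{ij}$ equal one number $c$, and
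$Q=-\frac c2\sum x_j^2$. If $c\ne0$, the identity also shows that the $a_j$ are all equal, say to
$1$. Form $x$ from pairs $1,-1$, together with the three cube roots of unity if $r$ is odd. Then
$\sum x_j^2\ne0$, a contradiction.
\end{proof}

\section{The sets $\K_a$}\label{secK}

In this section $\Om=\Om_J$, and $e_1,e_2,e_3$ is a Jordan frame of $J$. We have
$\ip zw=\tr(z\bar w)$ and $\Sigma=\{z:\bar z=z^{-1}\}$. The group $G_0$ preserves $N$ up to
unimodular constants, and $\tr(\xi z^\#)$ is the derivative of $N$ at $z$ in the direction $\xi$.
So on the span of any frame, with $z=\sum z_jf_j$ and $\alpha_j=\ip{f_j}\xi$,
\begin{equation}\label{slice}
\ip z\xi=\sum\alpha_jz_j,\qquad
\tr(\xi z^\#)=\chi\,(\bar\alpha_1z_2z_3+\bar\alpha_2z_1z_3+\bar\alpha_3z_1z_2),
\end{equation}
where $\chi=N(\sum f_j)\in\T$.

Let $\HH$ be the space of polynomials
\[
H(z)=c_0+\tr(c_1z)+\tr(c_2z^\#)+c_3N(z),\qquad c_0,c_3\in\C,\quad c_1,c_2\in Z.
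\]
(This is the complexified Freudenthal triple system of $J$.) Let $H^*\in\HH$ have coefficients
$(\bar c_3,\bar c_2,\bar c_1,\bar c_0)$; equivalently, $H^*=N\overline H$ on $\Sigma$. Call a
nonzero $H$ {\em self-reciprocal} if $H^*$ is a multiple of $H$. Up to scalars, the self-reciprocal
elements that vanish at $0$ are
\begin{equation}\label{selfrec}
H(z)=\ip z\xi-\omega\tr(\xi z^\#),\qquad \xi\ne0,\quad\omega\in\T.
\end{equation}

\begin{lemma}\label{inv}
For $g\in G$ there are a zero-free holomorphic function $j_g$ on $\overline\Om$ and a number
$\tau_g\in\T$ such that $U_gH=(H\circ g)/j_g$ maps $\HH$ onto itself, and
$(U_gH)^*=\bar\tau_g\,U_g(H^*)$.
\end{lemma}

\begin{proof}
The generic norm $h(z,w)=1-\ip zw+\ip{z^\#}{w^\#}-N(z)\overline{N(w)}$ obeys the transformation law
$h(gz,gw)=j_g(z)h(z,w)\overline{j_g(w)}$, with $j_g$ zero-free \cite{loos,fk}. The functions
$h(\cdot,w)$ span $\HH$, which gives the first assertion. For $z,w\in\Sigma$, comparing
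coefficients gives $N(z)\overline{h(z,w)}=-N(w)h(z,w)$. Apply this to $(gz,gw)$ as well, and
divide. We find that $(N\circ g)\,\overline{j_g}/(Nj_g)$ is a constant $\tau_g$ on $\Sigma$, and the
second assertion follows.
\end{proof}

\begin{prop}\label{suff}
Let $\V\neq\emptyset$ be the zero set in $\Om_J$ of a self-reciprocal element of $\HH$. Then $\V$
is totally geodesic. If its normal at some point is $a=\sum a_je_j$ with $a_j\ge0$, then $\V$ is an
automorphic image of $\K_a$.
\end{prop}

\begin{proof}
By Lemma~\ref{inv}, we may move any given point of $\V$ to $0$ and assume \eqref{selfrec}. A second
point of $\V$ lies in the tridisk spanned by some frame. By \eqref{slice}, $\V$ either contains this
tridisk or meets it in $M_{\beta\alpha}$, where $\beta^2=\overline{\omega\chi}$. In both cases
the two points are joined by a geodesic in $\V$, by Theorem~\ref{kzthm} in the second.
Finally, if $\xi=a$, then $z\mapsto\omega z$ maps $\V$ onto $\K_a$.
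\end{proof}

By (S1), the normal can always be brought to the form used in Proposition~\ref{suff}.

\begin{proof}[Proof of Theorem~\ref{count}]
Choose the Jordan frame so that $a=\sum a_je_j$ with $a_1\ge a_2\ge a_3\ge0$. The Cayley transform
$w=i(1+z)(1-z)^{-1}$ maps $\Om_J$ onto the tube over the positive cone of $J$. Write $w_j=\tr(e_jw)$,
and similarly for $z$ and $z^\#$. We claim that $\K_a$ is equivalent to the model given by the
following table.
\[
\begin{array}{lll}
\text{Type}&\text{Condition on }a&\text{Model}\\ \hline
\rm I&a_1<a_2+a_3&N(w)=-1\\
\rm II&a_1=a_2+a_3,\ a_3>0&w_1=w_2+w_3\\
\rm III&a_1=a_2,\ a_3=0&w_1=w_2\\
\rm IV&a_1>a_2+a_3&z_1=(z^\#)_1
\end{array}
\]

Each model is the zero set of a self-reciprocal element. This is clear for IV. For the others, note
that for $s\in J$ the functions
\begin{align*}
N(1-z)(N(w)+1)&=N(1-z)-iN(1+z),\\
N(1-z)\tr(sw)&=2i\tr(s(1-z)^\#)-i\tr(s)N(1-z)
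\end{align*}
belong to $\HH$. They are self-reciprocal because $N(1-z)$ is, and $w\in J$ on a dense subset of
$\Sigma$.

At a point of a model that lies in the span of the $e_j$, the normal lies in that span too, and can
be computed in the tridisk. We obtain the following values.
\begin{itemize}
\item For I, at $w=\sum e^{i\theta_j}e_j$ with $\theta_j>0$ and $\sum\theta_j=\pi$, the normal is
$\sum(\sin\theta_j)e_j$.
\item For II and III, at $w=i\sum y_je_j$, it is $(y_2+y_3,y_2,y_3)$ and $(y_1,y_1,0)$
respectively.
\item For IV, at $z=(tt',t,t')$ with $0\le t\le t'<1$, it is
\[
(a_1,a_2,a_3)=(1-t^2t'^2,\ t'(1-t^2),\ t(1-t'^2)).
\]
If $t=\tanh\sigma$ and $t'=\tanh\sigma'$, then $(a_2\pm a_3)/a_1=\tanh(\sigma'\pm\sigma)$.
\end{itemize}
So, up to scale, each model has every normal of its type, and the claim follows from
Proposition~\ref{suff}.

Next we show that models of different types are inequivalent. It is enough to check that at every
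point $w=x+iy$ of the models I, II and III, the singular values of the normal have the type of the
model. Let $P$ be the quadratic representation of $J$. For $\{\tr(sw)=0\}$, the normal is
$P(y^{1/2})s$. This element of $J$ has the same rank as $s$, and its trace is $\tr(sy)=0$. So it is
of type II when $s$ has rank three, and of type III when $s$ has rank two. Model I is preserved by a
positive multiple of $P(y^{-1/2})$, which moves $w$ into the span of some Jordan frame. There the
three coordinates have arguments $\theta_j$ with sum $\pi$, and the singular values are again
$\sin\theta_j$.

If $J$ is simple, its automorphisms act transitively on Jordan frames, so there are exactly four
classes. Every normal is full and not dominated, so by Lemma~\ref{frames}(iii) none is a retract.

If $J$ is the sum of $\R c$ and a spin factor, a Jordan frame is determined up to automorphisms by
the position of $c$ in it. Models II and IV with $c=e_1$, and model III with $c\ne e_3$, are graphs
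of holomorphic functions on the Lie ball, hence retracts. Model III with $c=e_3$ is the product of
the disk and a smaller Lie ball, and is a retract by (S5). There remain model I, and models II and
IV with $c\ne e_1$. The last two are symmetric in $e_2$ and $e_3$, so this makes three classes. Each
has a normal with all $a_j>0$ that is not dominated, so none is a retract.

If $J=\R^3$, the same reasoning shows that II, III and IV are graphs, and that I is not a retract.
\end{proof}

\section{\car\ hypersurfaces}\label{sechyp}

The object of this section is Theorem~\ref{main}. A product of totally geodesic sets is totally
geodesic, so Proposition~\ref{suff} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) was noted
in the introduction. Assume from now on that $\V$ is a \car\ set of dimension $n-1$ and that
$\widehat\V$ has empty interior.

\claim1 $\V$ is a connected submanifold, and it contains every balanced disk tangent to it.

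Let $\V_0$ be an irreducible component of dimension $n-1$. As $\Om$ is convex, the ideal of $\V_0$
is generated by one holomorphic function $F$. We first show that a balanced disk on which $F$ has at
least two zeros, counted with multiplicity, lies in $\V_0$.

Suppose that $\zeta\mapsto F(\zeta u)$ has at least two zeros and is not identically zero. By
Hurwitz's theorem the same holds for $\zeta\mapsto F(g(\zeta u))$ when $g\in G$ is near the
identity. The map $(g,\zeta)\mapsto g(\zeta u)$ is a submersion. So for almost every $g$, the disk
$g(\D u)$ misses the singular set of $\V_0$ and is transversal to the regular part. Such a disk
contains two distinct points of $\V$, and Lemma~\ref{hull} gives $g(0)\in\widehat\V$. Since
$\widehat\V$ is closed, it contains a neighborhood of $0$, contrary to our hypothesis.

In particular, if $0\in\V_0$ and $dF(0)=0$, then $F$ vanishes on $\frac12\Sigma$, and so identically.
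Thus $\V_0$ is smooth, and it contains its tangent balanced disks.

It remains to prove that $\V=\V_0$. Otherwise we may assume that $0\in\V\setminus\V_0$. Let $s$ be
the least norm of a zero of $F$. For $t<s$, the maximum of $|1/F|$ on $t\overline\Om$ is attained on
$t\Sigma$. Letting $t\uparrow s$, we see that $F$ has a zero on some disk $\D u$. By Hurwitz's
theorem this is true for all $u$ in a nonempty open rotation invariant set $W\subseteq\Sigma$, and
Lemma~\ref{hull} gives $W\subseteq\overline\V$. Fix $u\in W$. For $g$ near the identity we have
$g(\T u)\subseteq W$, so $g(0)\in\widehat\V$. This is again a contradiction.
\eoc

From here on we use only the conclusion of Claim~1. In the notation of \eqref{local}, it implies
that at every point of $\V$
\begin{equation}\label{Qzero}
Q(u)=0\qquad\text{for all }u\in T\cap\Sigma.
\end{equation}
If $Q|_T=0$ at all points of a nonempty open subset of $\V$, then by real analyticity and (S5),
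$\V$ is a retract. In rank one, \eqref{Qzero} gives this immediately.

Suppose that the component of the normal in some irreducible factor $\Om_i$ vanishes everywhere on
$\V$. Then the constant vector fields along $\Om_i$ are tangent to $\V$, so $\V=\V'\times\Om_i$. The
set $\V'$ inherits the conclusion of Claim~1, and if $\V'$ satisfies (iii), so does $\V$. Discarding
such factors, we may assume that $r\ge2$ and that the normal is full on the complement $\V^*$ of a
proper analytic subset of $\V$. The set $\V^*$ is connected and dense.

\claim2 If the normal is dominated at every point of $\V^*$, then $\V$ is a retract.

Two different factors can dominate the same full vector only if $\Om=\D^2$ and $|\xi_1|=|\xi_2|$. In
that case $\V$ is a balanced disk, by Claim~1. Otherwise, by connectedness, one factor dominates on
all of $\V^*$, and by continuity on all of $\V$. Write $\Om=\D\times\Om'$ accordingly. Then the
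projection $\V\to\Om'$ is a local biholomorphism, and along any path in $\V$ the hyperbolic speed of
the first coordinate is at most the \car\ speed of the second. As $\V$ is closed and the hyperbolic
metric is complete, smooth paths in $\Om'$ lift. So the projection is a covering of a convex domain,
and $\V$ is the graph of a holomorphic map $\Om'\to\D$.
\eoc

We may therefore assume that the normal is full and not dominated on a nonempty open set
$\mathcal U\subseteq\V$. This excludes the bidisk.

\claim3 If $\Om$ is not of tube type, or if $r\ge4$, then $\V$ is a retract.

Move a point of $\mathcal U$ to $0$; we show that $Q|_T=0$.

If $\Om$ is not of tube type, Lemma~\ref{frames}(i) provides $u\in T\cap\Sigma$ and $v\in Z_1(u)$
with $\ip v\xi=1$. Since $\C v\subseteq T_u\Sigma$, the set $T\cap\Sigma$ is a manifold near $u$. The
projection $z\mapsto z-\ip z\xi v$ of $Z$ onto $T$ maps $T_u\Sigma$ into the tangent space of that
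manifold. By (S2), this tangent space spans $T$ over $\C$. So $T\cap\Sigma$ is a set of uniqueness
for holomorphic functions on $T$, and \eqref{Qzero} gives $Q|_T=0$.

If $r\ge4$, apply Lemma~\ref{polygon} with $x_j=\alpha_jz_j$. It shows that $Q$ vanishes on the
intersection of $T$ with the span of each admissible frame. By Lemma~\ref{frames}(ii), $Q|_T=0$.
\eoc

The Lie balls and the domains $\Om_J$ remain. The next claim is a complex form of the classical fact
that a surface covered by too many circles is a sphere.

\claim4 If $\Om$ is a Lie ball of dimension $n\ge3$, then $\V$ is a retract.

Here $\Om$ is an open subset of the quadric $\{[x]\in\mathbb P^{n+1}:x\cdot x=0\}$, for a real form of
signature $(2,n)$. The balanced disks lie on the conics cut out by the real subspaces $E$ of signature
$(2,1)$. At the origin, $\Sigma$ consists of the unimodular multiples of real unit vectors in $\C^n$.

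If the normal is everywhere a multiple of a real vector, then \eqref{Qzero} gives $Q|_T=0$. So suppose
that ${\rm Re}\,\xi$ and ${\rm Im}\,\xi$ are independent at some point. Intersect $\V$ with a
three-dimensional Lie ball whose tangent space contains both. We get a small piece of smooth surface
$S$ in the quadric in $\mathbb P^4$. None of its tangent planes is invariant under conjugation, so
each contains exactly one balanced direction. By Claim~1, $S$ is foliated real analytically by pieces
of conics $C_s$, cut out by an immersed family of real subspaces $E_s$, with $s$ near $0$ in $\R^2$.

We first find a point of $C_0\cap S$ where the quadratic form is nondegenerate on the tangent plane of
$S$. A derivative of the family at $s=0$ is a nonzero real linear map $L:E_0\to E_0^\perp$. For
$[x]\in C_0\cap S$, the vector $Lx$ is tangent to $S$ and orthogonal to the tangent of $C_0$, which is
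not isotropic. If all these tangent planes were degenerate, $Lx$ would always be isotropic. Then $L$
would map $E_0\otimes\C$ into one of the two isotropic lines of $E_0^\perp\otimes\C$. This is
impossible, because $L$ is real and $E_0^\perp$ is definite. So there is such a point $p$.

Now let $s$ be complex. For $s$ near $0$ in $\C^2$, the $C_s$ are distinct smooth conics, and by the
identity theorem they lie in $S$ near $p$. Passing through $p$ is one holomorphic condition on $s$,
and it holds at $s=0$. So infinitely many of these conics pass through $p$.

By stereographic projection, choose coordinates $(x,y,z)$ on the quadric, centered at $p$, in which
the hyperplane sections through $p$ are the zero sets of the linear combinations of $x$, $y$, $z$ and
$q=xy+z^2$. By nondegeneracy we can arrange that $S$ is a graph $z=\psi(x,y)$ with $d\psi(0)=0$. Let
$\psi_k(t)$ be the value at $(1,t)$ of the homogeneous term of degree $k$ in $\psi$; it is a polynomial
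in $t$. A smooth conic through $p$ has a non-isotropic tangent, so each of our conics has equations
\[
z=\lambda q,\qquad y=tx+\mu q,\qquad t\ne0.
\]
Along it, $q=tx^2+\mu tx^3+(\mu^2t+\lambda^2t^2)x^4+O(x^5)$. Comparing the coefficients of $x^2$, $x^3$
and $x^4$ in $\psi(x,y)=\lambda q$, we get
\begin{gather*}
\psi_2=\lambda t,\qquad \psi_3=\mu(\psi_2-t\psi_2'),\\
\psi_4+\mu t\psi_3'+\mu^2\big(t\psi_2'+\tfrac12t^2\psi_2''-\psi_2\big)=\psi_2^3/t.
\end{gather*}

We deduce that infinitely many of the conics have the same $\lambda$. If only finitely many $t$ occur,
this follows from the first equation. Suppose that infinitely many occur. If $\psi_2(0)\ne0$, the
second equation expresses $\mu$ as a rational function of $t$ that is regular at $0$. The third is then
an identity between rational functions, and only its right side has a pole at $0$. Hence
$\psi_2(0)=0$. So the coefficient of $x^2$ in $\psi$ vanishes, and by symmetry so does that of $y^2$.
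Then $\psi_2/t$ is constant, as required.

Thus one hyperplane section $z=\lambda q$ contains infinitely many distinct curves in $S$ through $p$,
and so contains $S$. The hyperplane contains every real $E_s$. These span a real subspace of dimension
at least four, so the hyperplane is real. But then the tangent planes of $S$ are invariant under
conjugation, which is a contradiction.
\eoc

Finally, let $\Om=\Om_J$. Move a point of $\mathcal U$ to $0$, and put $B(z)=\tr(\xi z^\#)$.

\claim5 $B|_T\ne0$, and $Q=\omega B$ on $T$ for some $\omega\in\T$.

Work in the span of an admissible frame, rotated so that $\sum\alpha_j=0$. The $\alpha_j$ form a
nondegenerate triangle, so $\bar\alpha$ is not a multiple of $\alpha$. By \eqref{slice}, $B=\chi b$,
where
\[
b(z)=\bar\alpha_1z_2z_3+\bar\alpha_2z_1z_3+\bar\alpha_3z_1z_2.
\]
The plane $T_\alpha=\{\sum\alpha_jz_j=0\}$ contains two independent points of $\T^3$, namely
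$u=(1,1,1)$ and $(\bar\alpha_j/\alpha_j)_j$. Both $Q$ and $b$ vanish at these points. Being
nondegenerate, $b$ does not vanish on all of $T_\alpha$. So $Q=\nu b$ on $T_\alpha$ for some
$\nu\in\C$.

We show that $|\nu|=1$. Near $0$, the intersection $S$ of $\V$ with the tridisk has a defining function
\[
F(z)=\sum\alpha_jz_j-\nu b(z)+F_3(z)+O(|z|^4),
\]
with $F_3$ a cubic form. For small $p\in S$, compose $F$ with the M\"obius maps
$(z_j+p_j)/(1+\bar p_jz_j)$. The result is
\[
F_p=F+\sum(p_j-\bar p_jz_j^2)\,\partial_jF+O(|p|^2).
\]
Put $\ell=\sum\bar\alpha_jp_j$, and note that $\partial_jb(u)=-\bar\alpha_j$. By the implicit function
theorem, the linear part of $F_p$ vanishes at a point $z=(e^{i\theta_j})_j$ with real
$\theta_j=O(|p|)$, and
\[
i\sum\alpha_j\theta_j+\nu\ell=O(|p|^2).
\]
By Claim~1, the quadratic part of $F_p$ also vanishes at $z$. Since
$b(z)=-i\sum\bar\alpha_j\theta_j+O(|p|^2)=-\bar\nu\bar\ell+O(|p|^2)$, this says
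\[
(|\nu|^2-1)\,\bar\ell+\sum p_j\,\partial_jF_3(u)=O(|p|^2).
\]
So the left side vanishes for all $p\in T_\alpha$. Its first term is conjugate linear and its second is
linear, and $\ell$ is not identically zero on $T_\alpha$. Hence $|\nu|=1$.

By Lemma~\ref{frames}(ii), $|Q|=|B|$ on a nonempty open subset of $T$. The open mapping theorem shows
that $Q/B$ is a unimodular constant.
\eoc

\claim6 $\V$ is the zero set of a self-reciprocal element of $\HH$.

By Claim~5, the self-reciprocal element $H=\ip z\xi-\omega B$ is $O(|z|^3)$ on $\V$. It has the
following uniqueness property:
\begin{equation}\label{unique}
A\in\HH,\quad A|_\V=O(|z|^3),\quad A^*|_\V=O(|z|^2)\quad\Longrightarrow\quad A\in\C H.
\end{equation}
Indeed, since both $A$ and $A^*$ vanish to second order on $\V$, we have $A=s\ip z\xi-s'B$ for scalars
$s,s'$. On $\V$ this is $(s\omega-s')B+O(|z|^3)$, so $s'=s\omega$.

Using Lemma~\ref{inv}, we obtain for each $p\in\mathcal U$ a self-reciprocal $H_p$ that vanishes on
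$\V$ to third order at $p$ and has the property corresponding to \eqref{unique}. Locally, the
automorphism moving $p$ to $0$, and with it $\xi$, $Q$ and $\omega$, can be chosen to depend smoothly on
$p$. So we may assume that $H_p$ is smooth in $p$, and normalize it so that $H_p^*=H_p$.

In local holomorphic coordinates $x$ on $\V$, we have
\[
\partial_x^\beta H_p(x)\big|_{x=p}=0\qquad(|\beta|\le2).
\]
Let $A=\partial H_p/\partial\bar p_i$. As $*$ is conjugate linear, $A^*=\partial H_p/\partial p_i$.
Differentiating the identities above in $\bar p_i$ shows that $A|_\V$ vanishes to third order at $p$.
Differentiating those with $|\beta|\le1$ in $p_i$ shows that $A^*|_\V$ vanishes to second order. By
\eqref{unique}, $A$ is a multiple of $H_p$, and then so is $A^*$. Therefore the line $\C H_p$ is
locally constant in $p$.

It follows that a single self-reciprocal $H$ vanishes on an open subset of $\V$, and so on all of
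$\V$. By Proposition~\ref{suff}, its zero set is an algebraic \car\ hypersurface, which is irreducible
by Claim~1. So it equals $\V$.
\eoc

By Proposition~\ref{suff}, $\V$ is an automorphic image of some $\K_a$. This completes the proof of
Theorem~\ref{main}. \qed

\section{\car\ curves}\label{seccurve}

\begin{proof}[Proof of Theorem~\ref{curve}]
Let $\Gamma$ be a one-dimensional irreducible component of $\V$. Move an arbitrary point of $\V$ to $0$.
Let $\Gamma^*$ consist of the nonzero points of $\Gamma$ that are regular points of $\V$; it is
connected and dense in $\Gamma$. Choose $y\in\Gamma^*$ for which the multiplicity $m$ of the largest
singular value is as large as possible. Let $e$, $\phi$ and $X$ be as in (S3) and Lemma~\ref{hull}, and
put $P=\C e\oplus Z_0(e)$.

We have $y\in\widehat X\setminus X$, so by the Oka--Weil theorem $y$ is not an isolated point of
$\widehat X$. Also
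\[
\widehat X\cap\Om\subseteq\widehat\V\cap\Om\cap P=\V\cap P.
\]
As $\V$ coincides with $\Gamma$ near $y$, the identity theorem gives $\Gamma\subseteq P$.

Write the points of $\Gamma$ as $\zeta e+w$ with $w\in Z_0(e)$. At $y$ we have $\|w\|<|\zeta|$. At a
point of $\Gamma^*$ with $\|w\|=|\zeta|$, the largest singular value would occur more than $m$ times, so
there is no such point. Hence
\begin{equation}\label{cone}
\|w\|\le|\zeta|\qquad\text{on }\Gamma.
\end{equation}
This shows that $\zeta:\Gamma\to\D$ is proper, so it is a finite branched covering. Its fiber over $0$
is nonempty, and by \eqref{cone} it is $\{0\}$. So our arbitrary point of $\V$ belongs to $\Gamma$, and
$\V=\Gamma$.

Now run the argument with a regular point at the origin. Then \eqref{cone} shows that $\zeta$ is a local
coordinate there, so the covering has degree one. Thus $\V=\{\zeta e+g(\zeta):\zeta\in\D\}$ with $g$
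holomorphic, and $z\mapsto\phi(z)e+g(\phi(z))$ is a retraction.
\end{proof}

\section{Two examples}\label{secex}

\begin{proof}[Proof of Theorem~\ref{examples}(i)]
Let $A\subset\D$ be a set without limit points in $\D$ such that $\sup_A|g|=\sup_\D|g|$ for all
$g\in H^\infty(\D)$; see \cite{bsz}. Let $\V=(A\times\D)\cup(\D\times A)$. For each $z\in\D$, the
Hahn--Banach theorem gives a functional $L_z$ of norm one on $\ell^\infty(A)$ with $L_z(g|_A)=g(z)$ for
all $g\in H^\infty(\D)$. Given $f\in{\rm Hol}(\V,\D)$, put
\[
F(z,w)=L_z\big((f(a,w))_{a\in A}\big).
\]
Then $|F|\le1$, $F$ is holomorphic in $w$, and $F=f$ on $\D\times A$. Applying $L_w$ to the bounded
holomorphic function $F(z,\cdot)$, we get $F(z,w)=L_w\big((f(z,a))_{a\in A}\big)$. So $F$ is also
holomorphic in $z$, and $F=f$ on $A\times\D$. By the maximum principle, $F$ maps into $\D$.
\end{proof}

The second example is a quadratic embedding of the ball $\mathbb B_2$. It resembles the polynomial
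isometries of \cite{xy}, which are isometries for the Bergman metric rather than the \car\ distance.

\begin{proof}[Proof of Theorem~\ref{examples}(ii)]
Let $\Om$ be the unit ball of the $5\times2$ matrices. With $s=1/\sqrt2$, put
\[
\Phi(z)=\begin{pmatrix}0&z_1\\ z_2&0\\ sz_1&-sz_2\\ sz_1^2&sz_1z_2\\ sz_1z_2&sz_2^2\end{pmatrix},
\qquad z\in\C^2.
\]
For $v\in\C^2$, write $z\cdot v=z_1v_1+z_2v_2$. Expanding both sides gives
\begin{equation}\label{kernel}
|v|^2-\ip{\Phi(z)v}{\Phi(w)v}=(1-\ip zw)\Big(|v|^2+\tfrac12(z\cdot v)\overline{(w\cdot v)}\Big).
\end{equation}
Taking $w=z$, we see that $\Phi(z)\in\Om$ exactly when $z\in\mathbb B_2$. So $\V=\Phi(\mathbb B_2)$ is an
algebraic surface in $\Om$.

Give $\C^2\oplus\C^5$ the Hermitian form $[\cdot,\cdot]$ of signature $(2,5)$. If $A,A'\in\Om$ and
$x,x'$ lie in their graphs, then
\[
\big(1-c_\Om(A,A')^2\big)\,|[x,x']|^2\le[x,x]\,[x',x'].
\]
Indeed, this is clear when $A'=0$, and both sides are invariant under $U(2,5)$, which acts transitively
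on $\Om$. Given $z,w\in\mathbb B_2$, choose $v\ne0$ with $z\cdot v=w\cdot v$, and take $x=(v,\Phi(z)v)$
and $x'=(v,\Phi(w)v)$. The last factor in \eqref{kernel} is the same for all three brackets, so
\[
1-c_\Om(\Phi(z),\Phi(w))^2\le\frac{(1-|z|^2)(1-|w|^2)}{|1-\ip zw|^2}=1-c_{\mathbb B_2}(z,w)^2.
\]
The reverse inequality holds because $\Phi$ is holomorphic. Thus $\Phi$ is an isometry, and $\V$ is
totally geodesic.

Suppose that some $F\in{\rm Hol}(\Om,\D)$ satisfies $F(\Phi(z))=z_1^2+z_2^2$. For $\lambda\in\T$ we have
$\Phi(\lambda z)=D_\lambda\Phi(z)$, where
$D_\lambda={\rm diag}(\lambda,\lambda,\lambda,\lambda^2,\lambda^2)$. Replacing $F$ by the average of
$\bar\lambda^2F\circ D_\lambda$, we may assume that $F=q+\ell$, where $q$ is a quadratic form in the
first three rows and $\ell$ is a linear form in the last two.

The matrix $\Phi(1,0)$ has norm one, its fifth row is zero, and $F(\Phi(1,0))=1$. If $M$ is supported in
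the fifth row, then $\|\Phi(1,0)+tM\|\le1+O(|t|^2)$, so $|1+t\ell(M)|\le1+O(|t|^2)$ and $\ell(M)=0$. The
matrix $\Phi(0,1)$ deals with the fourth row in the same way. Hence $\ell=0$.

Let $E_{ij}$ be the matrix units. The function $q(E_{12}+\lambda E_{21}+\mu E_{31})$ is bounded by $1$
for $(\lambda,\mu)\in\mathbb B_2$, and equals $1$ at $(0,s)$. So it is constant, and its $\lambda^2$
coefficient $q(E_{21})$ is zero. But $q(E_{21}+\mu E_{32})$ is bounded by $1$ on $\D$ and equals $1$ at
$\mu=-s$, so $q(E_{21})=1$. This contradiction shows that $F$ does not exist.
\end{proof}

\section{Open Problems}

\begin{question}
Can the hypothesis on the hull in Theorem~\ref{main} be weakened to $\widehat\V\ne\overline\Om$?
\end{question}

The curve in Theorem~\ref{examples}(i) has hull $\overline{\D^2}$, so it does not rule this out.

\begin{question}
Which of the sets $\K_a$ have the extension property?
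\end{question}

For the tridisk they all do, by \cite{km26b}.

\begin{problem}
Describe the \car\ sets of intermediate dimension in domains of rank two and three.
\end{problem}

\end{document}
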